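\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{sublemma}{}[theorem]
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\cT}{\mathcal T}
\newcommand{\cR}{\mathcal R}
\newcommand{\cP}{\mathcal P}
\newcommand{\cL}{\mathcal L}
\newcommand{\del}{\backslash}
\newcommand{\sspan}[1]{\langle #1\rangle}

\begin{document}
\sloppy

\title{Certifying Non-representability of Matroids Over Finite Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every finite field, non-representability of an $n$-element matroid can be certified by a number of rank evaluations that is polynomial in $n$. Over a prime field, $O(n^{3/2})$ evaluations suffice.
\end{abstract}

\maketitle

\section{Introduction}

Our main result is the following.

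\begin{theorem}\label{main}
For each prime power $q$ there is a constant $c$ such that every $n$-element matroid that is not $GF(q)$-representable has a certificate consisting of $O(n^c)$ rank evaluations.
\end{theorem}

Here a \emph{certificate} for $M$ is a collection of subsets of $E(M)$ such that no $GF(q)$-representable matroid on $E(M)$ has the same rank as $M$ on all of them. Geelen and Whittle \cite{gw1} proved Theorem~\ref{main} for prime $q$, with $c=2$, and left the non-prime case open. We also lower their bound.

\begin{theorem}\label{prime}
For each prime $p$, every $n$-element matroid that is not $GF(p)$-representable has a certificate consisting of $O(n^{3/2})$ rank evaluations.
\end{theorem}

Behind Theorem~\ref{main} lies a bound on the number of inequivalent representations. A \emph{nested sequence} of \emph{order} $k$ and \emph{length} $t$ in a matroid is a chain $X_1\subsetneq\cdots\subsetneq X_t$ of sets with $\lambda(X_i)\le k$, where $\lambda$ is the connectivity function.

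\begin{theorem}\label{nested}
For each prime power $q$ there is an integer $k$ with the following property. For each $t$ there is an $s$ such that every $3$-connected matroid with no nested sequence of order $k$ and length $t$ has at most $s$ inequivalent representations over $GF(q)$.
\end{theorem}

\begin{corollary}\label{vertical}
For each prime power $q$ there are integers $k$ and $s$ such that every vertically $k$-connected matroid has at most $s$ inequivalent representations over $GF(q)$.
\end{corollary}

We first place these results in context. Certifying that a matroid \emph{is} representable can take exponentially many rank evaluations \cite{seymour,gw1}. For non-representability, $O(1)$ evaluations suffice when $q\le4$, since the excluded minors are then known to be finite in number (see \cite{ggk}). The bound $O(n^2)$ was obtained for $GF(5)$ in \cite{govw}, and for all prime fields in \cite{gw1}. The latter proof rests on the theorem of \cite{gw2} that, over a prime field, a little more than $3$-connectivity bounds the number of inequivalent representations. That theorem fails for every non-prime $q\ge9$, and no connectivity that is independent of $q$ can repair it \cite{ggw10}. In particular, $k$ must depend on $q$ in Theorem~\ref{nested}. Kim, de Mesmay and Miltzow \cite{kmm} note that no polynomial bound on certificates has been published for general finite fields.

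The best possible bound is $O(1)$ for every $q$. It follows from Rota's Conjecture, a proof of which was announced by Geelen, Gerards and Whittle and outlined in \cite{ggw14}. To our knowledge the full proof has not appeared. We believe that a statement like Corollary~\ref{vertical} has also been announced in connection with that project, but we know of no published proof. We use none of this unpublished work. We do not reach the bound $O(1)$, and for non-prime fields our exponent $c$ is very large and depends on $q$.

Apart from standard facts, Theorem~\ref{main} relies on two published theorems: the grid theorem for tangles \cite{ggw09}, and the theorem of Ben-David and Geelen \cite{bdg} on nested separations in excluded minors. The idea is this. If two representations differ in a single matrix entry, then one element is freer than another, and this relation survives in minors. Using a grid, we show that such pairs of elements cannot be spread widely through a tangle. On the other hand, a large supply of representations lets us pass to a minor with one more such pair and still have many representations left.

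\section{Connectivity, representations and tangles}

Throughout, $\F=GF(q)$ is fixed and all representations are over $\F$. A quantity is \emph{bounded} if it is at most a function of $q$ and of any parameters that are named. We follow Oxley \cite{oxley}, write $E$ for $E(M)$, and write $X+e$ for $X\cup\{e\}$.

Let $\sqcap(X,Y)=r(X)+r(Y)-r(X\cup Y)$ and $\lambda(X)=\sqcap(X,E-X)$. For disjoint $X$ and $Y$, let $\kappa(X,Y)$ be the minimum of $\lambda(Z)$ over $X\subseteq Z\subseteq E-Y$. The function $\lambda$ is symmetric, submodular and self-dual, and does not increase in minors. Each of $\lambda(X\cap Y)$, $\lambda(X\cup Y)$ and $\lambda(X-Y)$ is at most $\lambda(X)+\lambda(Y)$. For $X,Y\subseteq E-e$ we have the Bixby--Coullard inequality
\begin{equation}\label{bc}
\lambda_{M\del e}(X)+\lambda_{M/e}(Y)\ge\lambda(X\cap Y)+\lambda(X\cup Y+e)-1.
\end{equation}
The next result is Tutte's Linking Theorem \cite[Theorem~8.5.2]{oxley}. A minimal set $C$ satisfying the equation is automatically skew to $X$ and to $Y$.

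\begin{theorem}\label{tutte}
For disjoint $X,Y\subseteq E$ there is a set $C\subseteq E-(X\cup Y)$, skew to each of $X$ and $Y$, with $\sqcap_{M/C}(X,Y)=\kappa_M(X,Y)$.
\end{theorem}

We regard a representation as a subspace $W$ of $\F^E$, the row space of a representing matrix, and write $\sspan X$ for the span of the columns indexed by $X$. Subspaces are \emph{equivalent} if they differ by scaling coordinates. Let $W|X$ be the projection of $W$ to $\F^X$, and let $W.X$ be the projection of those vectors of $W$ that vanish outside $X$. Then $r(X)=\dim W|X$ and $\lambda(X)=\dim W|X-\dim W.X$. The pair $(W|X,W.X)$, taken up to scaling, is the \emph{$X$-side} of $W$.

A minor always comes with a \emph{direction}, deletion or contraction, for each removed element. Deleting $e$ from $W$ gives $W|(E-e)$ and contracting it gives $W.(E-e)$. Thus $W$ induces a representation of each minor. Representations \emph{agree} on a minor if they induce equivalent representations of it.

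\begin{lemma}\label{sides}
Let $\lambda(X),\lambda(Y)\le k$, and let ``almost determines'' mean ``determines up to a number of possibilities bounded in terms of $k$''.
\begin{itemize}
\item[(i)] If $X\subseteq Y$, then the $Y$-side determines the $X$-side.
\item[(ii)] If $X\cap Y=\emptyset$, then the $X$-side and the $Y$-side together almost determine the $(X\cup Y)$-side.
\item[(iii)] For a minor $N$, the $X$-side almost determines the $(X\cap E(N))$-side of the induced representation. If $X\subseteq E(N)$ and $\lambda_N(X)=\lambda_M(X)$, then these sides are equal.
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) is clear. In (ii), both required subspaces lie between $W.X\oplus W.Y$ and $W|X\oplus W|Y$, whose dimensions differ by at most $2k$. In (iii), removing elements outside $X$ gives a subspace $W'$ with $W.X\subseteq W'.X\subseteq W'|X\subseteq W|X$. Removing elements of $X$ then acts on $W'|X$ and $W'.X$ separately.
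\end{proof}

Given a basis $B$, a representation has a standard matrix $A$, with \emph{rows} $B$ and \emph{columns} $E-B$. The row or column indexed by an element is its \emph{line}. For $S\subseteq E$, the submatrix $A[S]$ represents the minor $M[S]=M/(B-S)\del(E-B-S)$, which we say is \emph{displayed} by $B$. Any chain of minors can be displayed by one basis without changing the induced representations. The value $\lambda(X)$ is the sum of the ranks of the two submatrices with rows on one side of $(X,E-X)$ and columns on the other.

The support of $A$ is the bipartite \emph{fundamental graph} of $(M,B)$. The \emph{gain} of an oriented cycle in this graph is the product of its entries, taken alternately with exponents $1$ and $-1$. Matrices with the same support are equivalent if and only if they give each cycle the same gain.

A \emph{tangle} of \emph{order} $\theta$ is a collection $\cT$ of sets $X$ with $\lambda(X)<\theta$ such that $\cT$ contains $X$ or $E-X$ whenever $\lambda(X)<\theta$, no three members cover $E$, and no member is the complement of a single element. Let $\rho(Y)$ be the least value of $\lambda$ on a member containing $Y$, or $\theta$ if there is none. Then $\rho$ is a matroid rank function \cite{ggrw}. If $\rho(Y)<\theta$, there is a unique maximal member $X\supseteq Y$ with $\lambda(X)=\rho(Y)$, called the \emph{closure} of $Y$.

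We identify a square grid with its cycle matroid. It is well known that, for some absolute constant $\gamma$, any edge set of a grid with $\lambda<k$ contains at most $\gamma k^2$ edges or misses at most $\gamma k^2$ edges. Suppose that $M$ has a grid minor $G$ that is large compared with $\theta$. Call $X$ \emph{small} if $\lambda(X)<\theta$ and $X$ contains fewer than half of the edges of $G$. The small sets form a tangle of order $\theta$, the \emph{tangle of $G$} in $M$. In these terms, the theorem of Geelen, Gerards and Whittle \cite{ggw09} that large tangles dominate large grids gives the following.

\begin{theorem}\label{grid}
For each $\theta$ and each sufficiently large $g$ there is a $\theta'$ such that every tangle of order at least $\theta'$ in an $\F$-representable matroid contains the order-$\theta$ tangle of some $g\times g$ grid minor.
\end{theorem}

\section{Shortening linkages}

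Let $N$ be a minor of $M$ with ground set $V$, and let $W_1,\dots,W_s$ be representations of $M$, where $s\ge1$. A minor $M'$ of $M$ \emph{retains} $N$ if it has a minor with ground set $V$ on which each $W_a$ induces the same representation as it does on $N$. The next lemma is a version, for several representations at once, of a pigeonhole argument in \cite{ghw,hz}.

\begin{lemma}\label{short}
For disjoint $V_1,V_2\subseteq V$ there is a minor $M'$, of size bounded in terms of $|V|$ and $s$, that retains $N$ and has $\kappa_{M'}(V_1,V_2)=\kappa_M(V_1,V_2)$.
\end{lemma}

\begin{proof}
Let $k=\kappa_M(V_1,V_2)$. Remove elements outside $V$ in their $N$-directions for as long as $\kappa(V_1,V_2)$ remains $k$, and call the result $M_0$. A set $Y$ is \emph{tight} if $V_1\subseteq Y\subseteq E(M_0)-V_2$ and $\lambda_{M_0}(Y)=k$. Tight sets are closed under union and intersection. For each $z\in E(M_0)-V$ there is a tight set $Y\not\ni z$ with $Y+z$ tight, so a maximal chain of tight sets acquires these elements one at a time. Hence we can order them as $z_1,\dots,z_L$ and find tight sets $Y_0\subset\cdots\subset Y_L$ with $Y_i-V=\{z_1,\dots,z_i\}$.

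Theorem~\ref{tutte} gives \emph{linking directions} for the elements of $E(M_0)-(V_1\cup V_2)$ that produce a minor with $\lambda(V_1)=k$. For each $i$, take the representations induced on $M_0$, remove $Y_i-V_1$ in the linking directions, and remove $z_{i+1},\dots,z_L$ in the $N$-directions. The \emph{state} of $i$ consists of $Y_i\cap V$ and the $s$ resulting subspaces. The number of states is bounded.

\begin{sublemma}\label{same}
Let $i<j$ have the same state. Then removing $z_{i+1},\dots,z_j$ in the linking directions and $z_{j+1},\dots,z_L$ in the $N$-directions has the same effect on each representation as removing all of them in the $N$-directions.
\end{sublemma}

Let $W$ be one of the representations of $M_0$ and let $Y=Y_i$. The two subspaces in question become equal when $Y-V_1$ is removed in the linking directions. Each of them projects into $W|Y$ and is a union of cosets of $W.Y\oplus0$. The quotient $(W|Y)/(W.Y)$ has dimension $k$, and the corresponding quotient after the removal also has dimension $k$. So every coset of $W.Y$ in $W|Y$ contains a vector that vanishes on the contracted elements, and such vectors from different cosets differ on $V_1$. Each of the two subspaces can therefore be recovered from its minor. This proves \ref{same}.

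Now start with $i=0$. Let $j\ge i$ be the last index with the same state as $i$. If $j<L$, keep $z_{j+1}$ and repeat with $j+1$ in place of $i$. No state is visited twice, so boundedly many elements are kept. Obtain $M'$ from $M_0$ by removing the other $z_i$ in the linking directions. Then $\kappa_{M'}(V_1,V_2)=k$. Applying \ref{same} to the removed segments, from the last to the first, shows that $M'$ retains $N$.
\end{proof}

\begin{lemma}\label{bounded}
If $M$ is $3$-connected and $|V|\ge4$, then $M$ has a $3$-connected minor $M'$, of size bounded in terms of $|V|$ and $s$, that retains $N$ and has $\kappa_{M'}(U,V-U)=\kappa_M(U,V-U)$ for all $U\subseteq V$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{short} to each partition of $V$ in turn, each time retaining the previous minor. Then $V$ lies in one component $M_1$ of the result, and $M_1$ retains $N$. Do the same for the partitions of $E(M_1)$, to get a connected minor $M_2$ of bounded size that retains $M_1$.

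As $M$ is $3$-connected, each $2$-separation of $M_2$ has a side $Y$ with at most one element of $M_1$. Shrink $Y$ to a single element that serves as the basepoint of the $2$-sum. If $Y$ meets $E(M_1)$, then removing the rest of $Y$ in the $M_1$-directions does this, because $M_1$ is connected. If not, then removing $Y$ in the $M_1$-directions amounts to deleting or contracting the basepoint. In either case $M_1$ is retained. Every separation of the smaller matroid extends to one of $M_2$ with the same value of $\lambda$, so the required connectivities are also kept. Repeating this gives $M'$.
\end{proof}

If $N$ has a grid minor $G$, then whether a set with $\lambda<\theta$ is small depends only on its intersection with $V$. So, for the tangles of $G$, the function $\rho$ takes the same values on subsets of $V$ in $M'$ as in $M$.

\section{Separations and grids}

A family of intervals of $\{1,\dots,n\}$ is \emph{laminar} if any two members are disjoint or nested. For such a family $\cL$, let
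\[
K_\cL=\Big\{u\in\F^n:\ \sum_{i\in I}u_i=0\text{ for all }I\in\cL\Big\}.
\]
The next lemma says that the large side of a separation can imitate a planar network. Its proof cleans a grid by Ramsey's theorem, in the manner of Thomassen \cite{thomassen}.

\begin{lemma}\label{rooted}
For each $d\ge1$ there is a $\theta$ such that the following holds. Let $\cT$ be a tangle of order at least $\theta$ in an $\F$-represented matroid $M$. Let $X\in\cT$ have $\lambda(X)=\rho(X)=d$, and let $U=\sspan X\cap\sspan{E-X}$. Then $U$ can be identified with a subspace of some $\F^n$ so that, for each laminar family $\cL$, there is a set $F\subseteq E-X$ with $\sspan F\cap U=K_\cL\cap U$.
\end{lemma}

\begin{proof}
By Theorem~\ref{grid}, we may work with the tangle, of order $d+1$, of a very large grid minor $G$. Let $X'$ be the closure of $X$. If there is an element $e\notin X'\cup E(G)$, remove it in its $G$-direction. This keeps $\rho(X)=d$: a small set $Y\supseteq X$ with $\lambda(Y)<d$ in the minor would give $Y+e\subseteq X'$. Repeat, updating $X'$ each time. We reach a minor $M'$ with ground set $X'\cup E(G)$ in which $\rho(X)=\lambda(X')=d$, and $X'$ contains boundedly many edges of $G$. Let $W$ be the representation of $M'$. Graphic matroids are uniquely representable, so we may assume that $W$ induces the cut space of $G$.

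Fix $w$ so that the $w\times w$ grid has more than $\gamma d^2$ edges, and let $l=9w$. Let $R$ be a large square subgrid in the interior of $G$, with no vertex incident with an edge of $X'$. For each vertex $v$ of $R$, choose a vector of $W$ that equals the signed cut around $v$ on $E(G)$. Let $\varphi(v)$ be the class of its restriction to $X'$ in $(W|X')/(W.X')$, a group of order $q^d$. If $\varphi$ sums to zero on a set of vertices, then the cut around that set, extended by zeros, lies in $W$. Dually, each face of $R$ has a label $\psi$ in a group of order $q^d$, and if $\psi$ sums to zero over a rectangle, then the boundary of the rectangle lies in $W^\perp$.

Colour each vertex $(i,j)$ of $R$ by the sums of $\varphi$ and of $\psi$ over the rectangle with corners $(1,1)$ and $(i,j)$. By the product Ramsey theorem there are grid rows $i_0<\cdots<i_l$ and grid columns $j_0<\cdots<j_l$ whose crossings all have the same colour. Then $\varphi$ sums to zero on each \emph{block} $(i_{a-1},i_a]\times(j_{b-1},j_b]$, and $\psi$ sums to zero over each rectangle bounded by chosen rows and columns. We now \emph{clean} $R$.
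\begin{itemize}
\item In each block, contract a spanning tree containing the last row and the last column of the block, and delete the other edges.
\item Between adjacent blocks, keep only the edge on a chosen row or column.
\item Of the edges leaving the union of the blocks, keep only those on the middle $w$ of the rows $i_1,\dots,i_l$ and the middle $w$ of the columns $j_1,\dots,j_l$.
\end{itemize}
The blocks become the vertices of an $l\times l$ grid $H$. Call the $4w$ vertices incident with edges leaving $H$ \emph{terminals}. In the cleaned minor of $M'$, the restriction to $E(H)$ is represented by the incidence matrix of $H$. Also, the cut around each non-terminal vertex of $H$, extended by zeros, lies in the representation.

\begin{sublemma}\label{robust}
We can choose $R$ so that $\kappa(X,E(H))\ge d$ in the cleaned minor.
\end{sublemma}

Take many subgrids $R_i$ that lie in well-separated bands of rows and of columns. Let $M_i=M'/C_i\del D_i$ and $H_i$ be obtained by cleaning $R_i$. If \ref{robust} fails, then for each $i$ there is a set $Y_i\supseteq X$, disjoint from $E(H_i)$, with $\lambda_{M_i}(Y_i)<d$. The rows and columns of $G$ that avoid $R_i$, together with the middle chosen ones, give a grid minor of $M_i$. This minor includes the central $w\times w$ part of $H_i$ and all edges incident with the other $R_j$. Since $Y_i$ misses the central part, it contains at most $\gamma d^2$ edges of this minor. So we can select $d+1$ indices, say $1,\dots,d+1$, such that $Y_i$ contains no edge incident with $R_j$ for $j\ne i$.

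Let $Y^i$, $C^i$ and $D^i$ be the unions of the first $i$ of the respective sets, and let $M^i=M'/C^i\del D^i$. As $C^i$ is a forest and $G\del D^i$ is connected,
\[
\lambda_{M^i}(Y^i)=r(Y^i\cup C^i)+r(E(M')-Y^i-D^i)-|C^i|-r(M'),
\]
with ranks taken in $M'$. The same formula holds for $M_i$. Submodularity gives
\[
\lambda_{M^{i+1}}(Y^{i+1})+\lambda_{M'}(Y^i\cap Y_{i+1})\le\lambda_{M^i}(Y^i)+\lambda_{M_{i+1}}(Y_{i+1}).
\]
The set $Y^i\cap Y_{i+1}$ contains $X$ and misses $E(H_1)$. Since $\rho(X)=d$, its connectivity in $M'$ is at least $d$. Thus $\lambda_{M^i}(Y^i)\le d-i$ for all $i$, which is impossible for $i=d+1$. This proves \ref{robust}.

Apply Theorem~\ref{tutte} to $X$ and $E(H)$ in the cleaned minor, and let $C\subseteq E-X$ be the set of all elements contracted so far. Modulo $\sspan C$, the spans of $X$ and $E(H)$ meet in dimension at least $d$. Since $\sspan X\cap\sspan{E(H)\cup C}\subseteq U$, the space $U$ maps injectively into the span of $E(H)$. So each $u\in U$ is identified with a function on the vertices of $H$ that has sum zero, and this function vanishes at the non-terminals. Number the terminals $1,\dots,n$ around $H$, where $n=4w$.

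Given $\cL$, we may add $\{1,\dots,n\}$ to it. Assign each terminal to the smallest member containing it. The grid $H$ has $n$ concentric cycles, crossed by disjoint paths that start at the terminals. Use the outermost cycle for the minimal members of $\cL$, the next cycle for the minimal members among the rest, and so on. In this way we obtain disjoint connected subgraphs, each joining the terminals assigned to one member. Let $F$ consist of $C$ and the edges of these subgraphs. Then $u\in\sspan F$ exactly when $u$ sums to zero on each class of terminals, that is, when $u\in K_\cL$.
\end{proof}

\section{Comparable pairs}

Let $x$ and $y$ be distinct elements. Then $y$ is \emph{freer} than $x$ if every subset of $E-\{x,y\}$ that spans $y$ also spans $x$. This is the relation used in \cite{govw,gw1}, and we call $\{x,y\}$ a \emph{comparable pair}. The relation persists in minors containing both elements and is reversed by duality. If two standard matrices for $M$ differ only in the entry $(x,y)$, then their columns $y$ differ by a nonzero multiple of $x$, and so $y$ is freer than $x$.

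\begin{theorem}\label{pairs}
There are integers $d_0$ and $\theta$ such that, for every tangle of order at least $\theta$ in a $3$-connected $\F$-representable matroid, every union $Z$ of comparable pairs has $\rho(Z)<d_0$.
\end{theorem}

The finiteness of the field enters through a zero-sum argument, as it does for spikes in \cite{gw1}.

\begin{lemma}\label{ring}
There is an integer $m$ such that the following holds. Let $x_j,y_j\in\F^n$ be linearly independent for each $j\in\{1,\dots,m\}$. Then there are an index $j$, a set $J$ of other indices and a laminar family $\cL$ such that $K_\cL+\sspan{y_i:i\in J}$ contains $y_j$ but not $x_j$.
\end{lemma}

\begin{proof}
For a \emph{position} $\alpha\in\{0,\dots,n\}$, write $u[\alpha]=u_1+\cdots+u_\alpha$. A \emph{chord} is a pair of positions. A set of non-crossing chords corresponds to a laminar family, and the associated space $K$ consists of the $u$ for which $u[\cdot]$ is equal at the two ends of each chord.

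Let $\sigma_j(\alpha)=(x_j[\alpha],y_j[\alpha])$, and write $\bar v$ for the second coordinate of $v\in\F^2$. Choose $\alpha_j<\beta_j$ with $\sigma_j(\alpha_j)$ and $\sigma_j(\beta_j)$ independent. Let $L=q(q-1)$. By Ramsey's theorem we can select indices, renamed $0,\dots,L+1$, with the following properties. The relative order of $\alpha_i,\beta_i,\alpha_j,\beta_j$ is the same for all $i<j$. The value $\sigma_i(\alpha_j)$ is $a$, $b$ or $c$ according as $j>i$, $j=i$ or $j<i$. Likewise $\sigma_i(\beta_j)$ is $a'$, $b'$ or $c'$.

For $1\le i\le L$, the function $\sigma_i$ takes the values $a,c,a',c'$ at the four positions $\alpha_{L+1},\alpha_0,\beta_{L+1},\beta_0$. None of these positions lies strictly between $\alpha_1$ and $\alpha_L$, or strictly between $\beta_1$ and $\beta_L$.

\emph{Case 1: $a,c,a',c'$ span $\F^2$.} Let $\delta,\delta'$ be two of the four positions with independent values, and use the chords $\{0,\delta\}$ and $\{0,\delta'\}$. Then $y_2-y_1\in K$. No vector $x_2-\nu y_1$ lies in $K$, since $x_2-\nu y_2$ cannot vanish at both positions.

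\emph{Case 2: $a,c,a',c'$ span a one-dimensional space.} Let $\delta$ be one of the four positions with a nonzero value $\ell$. One of $b,b'$ is not a multiple of $\ell$, and by symmetry we take it to be $b$. Then the $\alpha_j$ are strictly monotone. If $\bar b=\bar c$ or $\bar b=\bar a$, then the chord $\{\alpha_0,\alpha_1\}$ or $\{\alpha_1,\alpha_2\}$ gives a space $K$ containing $y_1$ but not $x_1$. Otherwise let $\mu=(\bar b-\bar a)/(\bar b-\bar c)$, and use $\{0,\delta\}$ and the chords $\{\alpha_i,\alpha_{i+1}\}$ for $1\le i<L$.

A vector $\sum_{i=1}^L\nu_iy_i$ satisfies the condition for $\{\alpha_i,\alpha_{i+1}\}$ exactly when $\nu_{i+1}=\mu\nu_i$. As $\sum_{i=1}^L\mu^i=0$, the vector $u=\sum_{i=1}^L\mu^iy_i$ lies in $K$. Suppose that $x_L+\sum_{i=1}^{L-1}\nu_iy_i\in K$. Since $x_L[\cdot]$ is constant on $\alpha_1,\dots,\alpha_{L-1}$, we have $\nu_i=\nu\mu^i$ for some $\nu$. Subtracting $\nu u$ gives $x_L-\nu y_L\in K$. So a nonzero linear functional on $\F^2$ kills both $\ell$ and $b-c$, a contradiction.

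\emph{Case 3: $a=c=a'=c'=0$.} Now the positions $\alpha_j$ and $\beta_j$ are all distinct. If $\{\alpha_1,\alpha_2\}$ and $\{\beta_1,\beta_2\}$ do not cross, use these two chords. Then $y_1+y_2\in K$, while $x_2+\nu y_1\notin K$ for every $\nu$, since $b$ and $b'$ are independent.

Otherwise, reversing the indices if necessary, $\alpha_1<\beta_1<\alpha_2<\cdots<\beta_L$. If $\bar b=0$ or $\bar b'=0$, then $\{0,\alpha_1\}$ or $\{0,\beta_1\}$ gives a space $K$ containing $y_1$ but not $x_1$. If not, let $\mu=\bar b'/\bar b$, and use $\{\alpha_1,\beta_L\}$ and the chords $\{\beta_i,\alpha_{i+1}\}$ for $1\le i<L$. As $\mu^L=1$, we have $\sum_{i=1}^L\mu^iy_i\in K$. If $x_L+\sum_{i=1}^{L-1}\nu_iy_i\in K$, then, as in Case 2, some $x_L-\nu y_L$ lies in $K$. This vector vanishes at $\beta_{L-1}$ and $\alpha_1$, and hence at $\alpha_L$ and $\beta_L$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{pairs}]
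Take $m$ from Lemma~\ref{ring}, let $d_0=2m(1+2q^{2m})$, and let $\theta$ be large. Suppose that the theorem fails for $M$, and fix a representation. Every pair has $\rho=2$, so some union of comparable pairs has $\rho=d$ with $d\in\{d_0,d_0+1\}$. Let $X$ be its closure and let $Q=E-X$.

Choose a minor $M'$ with ground set $X'\cup Q$, where $X'\subseteq X$, and a collection $\cP$ of comparable pairs in $X'$, such that $f(Y)=\kappa_{M'}(Y,Q)$ equals $2$ on each pair and equals $d$ on their union. Choose $X'$ minimal, and then $\cP$ minimal. The function $f$ is a matroid rank function on $X'$. By minimality, no pair lies in the $f$-closure of the other pairs. In particular, the union of any two pairs has $f\ge3$.

\begin{sublemma}
$X'$ is the union of the pairs.
\end{sublemma}

Suppose that $z\in X'$ is in no pair. Then there are sets $P_i\subseteq Y_i\subseteq X'-z$, where each $P_i$ is a pair or the union of all the pairs, with $\lambda_{M'\del z}(Y_1)<f(P_1)$ and $\lambda_{M'/z}(Y_2)<f(P_2)$. By \eqref{bc},
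\[
f(Y_1\cap Y_2)+f(P_1\cup P_2)\le f(P_1)+f(P_2)-1.
\]
So neither $P_i$ contains the other. Hence they are distinct pairs and $f(Y_1\cap Y_2)=0$. It follows that $P_1\subseteq Y_1-Y_2$ and $P_2\subseteq Y_2-Y_1$. But \eqref{bc}, applied to $Y_1$ and the complement of $Y_2$, gives $\lambda(Y_1-Y_2)+\lambda(Y_2-Y_1)\le3$, a contradiction.

\begin{sublemma}\label{sunflower}
In $M'$ or in its dual there are $m$ pairs $\{x_j,y_j\}$ of $\cP$ whose union $Y$ has $f(Y)=r(Y)$, such that $y_j$ is freer than $x_j$ and lies in none of the other $m-1$ pairs.
\end{sublemma}

Take a maximal collection $\cP_0\subseteq\cP$ whose union has $f$-rank $k=2|\cP_0|$. We are done if $|\cP_0|\ge m$, so assume that $k<2m$. Let $P$ be the $f$-closure of this union, so that $\lambda(P)=k$. Each $p\in\cP-\cP_0$ has $f(P\cup p)=k+1$. If an element outside $P$ of another pair $p'$ were in the $f$-closure of $P\cup p$, then all of $p'$ would be, contrary to minimality. Hence $p-P$ meets no other pair, and $P\cup p$ is $f$-closed. Thus $\lambda(P\cup p)=k+1$.

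We claim that, in $M'$ or its dual, the freer element of $p$ is outside $P$ and $\sspan p$ contains a point of $\sspan P\cap\sspan{E(M')-P}$. If $p\cap P=\emptyset$, this holds because the local connectivities of $p$ and $P$ in $M'$ and in its dual sum to $\lambda(p)+\lambda(P)-\lambda(P\cup p)=1$. Otherwise, up to duality, $p=\{x,y\}$ with $x\in P$, $y\notin P$ and $y$ freer than $x$. As $\lambda(P+y)>\lambda(P)$, the set $E(M')-P-y$ spans $y$. It therefore spans $x$, which is the required point.

There are at most $2q^k$ choices for the matroid and the point, and $|\cP|\ge d_0/2$. So $m$ pairs give the same choice, and their union has $r(Y)\le m+1$. Each of these pairs after the first raises $f$, so $m+1\le f(Y)\le r(Y)$. This proves \ref{sunflower}.

Dualising $M$ if necessary, assume that \ref{sunflower} holds in $M'$. Since $\lambda_{M'}(X')=d$, the $Q$-side is the same in $M'$ as in $M$. So $U=\sspan Q\cap\sspan{X'}$ is the same subspace of $\sspan Q$ as in Lemma~\ref{rooted}. By Theorem~\ref{tutte} there is a set $C\subseteq X'-Y$, skew to $Y$ and to $Q$, such that $C\cup Q$ spans $Y$. Modulo $\sspan C$, each pair $x_j,y_j$ is therefore an independent pair of vectors in $U$. Lemmas~\ref{rooted} and~\ref{ring} now give $j$, $J$ and $F\subseteq Q$ such that $C\cup F\cup\{y_i:i\in J\}$ spans $y_j$ but not $x_j$. This set avoids $x_j$ and $y_j$, contradicting the fact that $y_j$ is freer than $x_j$.
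\end{proof}

\section{Representations near a tangle}

In this section we prove the following.

\begin{theorem}\label{tangle}
There are integers $\theta$, $K$ and $h$ such that the following holds. Let $\cT$ be a tangle of order at least $\theta$ in a $3$-connected matroid $M$, and let $\cR$ be a nonempty finite list of representations of $M$. Then there is a set $P\in\cT$ with $\lambda(P)\le K$ such that at least $|\cR|/h$ members of $\cR$ have the same $(E-P)$-side.
\end{theorem}

The first lemma refines the blocking-sequence arguments of \cite{ggk,whittle} by keeping track of a tangle. In it, $\rho$ and ``small'' refer to the tangle of a large grid $G$, of order greater than $k$, in the matroid under discussion.

\begin{lemma}\label{step}
Let $N$ be a $3$-connected minor of a $3$-connected matroid $M$, with ground set $V$ and with $G$ as a minor. Let $Z\subseteq V$ have $\rho_N(Z)\ge k$, and let $\cR$ be a nonempty list of representations of $M$ that agree on $N$. Then there is a sublist $\cR'$, with $|\cR|/|\cR'|$ bounded in terms of $|V|$, for which one of the following holds.
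\begin{itemize}
\item[(i)] All members of $\cR'$ have the same $(E-P)$-side, for some small set $P$ with $\lambda(P)\le k$.
\item[(ii)] There are a basis displaying $N$, a set $S\supseteq V$, and a row $x$ and a column $y$ in $S-V$, such that $M[S]$ is $3$-connected and $\rho_{M[S]}(Z+x+y)>k$. Moreover, the matrices $A[S]$, for $A\in\cR'$, can be scaled to be equal except in the entry $(x,y)$, where they are not all equal.
\end{itemize}
\end{lemma}

\begin{proof}
Choose a basis displaying $N$. For $S\supseteq V$, call $z\in S$ \emph{far in $S$} if $\rho_{M[S]}(Z+z)>k$. This property is kept when $S$ grows. An element $z\notin S$ is \emph{attached} if its line in $A[S+z]$ is nonzero. It is a \emph{copy} of $g\in S$ if $\{z,g\}$ is a series or parallel pair of $M[S+z]$. In that case $z$ is far in $S+z$ if and only if $g$ is far in $S$.

Suppose that $M[S]$ is $3$-connected. Then $M[S+z]$ is $3$-connected exactly when $z$ is attached and is not a copy. An \emph{ear} of $S$ is a set $T\subseteq E-S$ of one of the following kinds, where $t$ is far in $S+t$.
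\begin{itemize}
\item[(a)] $T=\{t\}$, where $t$ is attached and is not a copy.
\item[(b)] $T=\{t,t'\}$, where $t$ is a copy of some $g$, the element $t'$ is attached but is not a copy of $g$, and $\{t,g\}$ is not a series or parallel pair of $M[S\cup T]$.
\item[(c)] $T=\{t,o,t'\}$, where $t$ is a copy of some $g$, the element $t'$ is attached but is not a copy of $g$, and $o$ is unattached and adjacent to both $t$ and $t'$.
\end{itemize}

\begin{sublemma}\label{ear}
If $T$ is an ear, then $M[S\cup T]$ is $3$-connected and every element of $T$ is far in $S\cup T$.
\end{sublemma}

Only (b) and (c) need proof. A $2$-separation has a side $Y$ with at most one element of $S$. It cannot contain both $t$ and $t'$, since they are not copies of a common element and $\lambda(\{t,t'\})=2$. In (b), this leaves $Y=\{t,g\}$, which is excluded, and $Y=\{t',g'\}$ with $g'\ne g$, in which case $\{t,g\}$ would still be a series or parallel pair. In (c), the element $o$ is adjacent to $t$ and $t'$ and to nothing in $S$, which gives $\lambda(Y)\ge2$ whether or not $o\in Y$.

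Now let $Y\supseteq Z$ be small in $M[S\cup T]$ with $\lambda(Y)\le k$. As $\rho_{M[S]}(Z)\ge k$, neither of the two matrices that compute $\lambda(Y)$ has greater rank than its part inside $S$. Since $g,t\notin Y$, this rules out $t'\in Y$ in (b). In (c) it rules out first $o\in Y$ and then $t'\in Y$. This proves \ref{ear}.

\begin{sublemma}\label{exists}
If some $z\notin S$ is far in $S+z$, then, after pivots that leave $A[S]$ unchanged, $S$ has an ear.
\end{sublemma}

We may assume that $z$ is attached. If $z$ is not a copy, we are done, so let it be a copy of $g$. Let $D$ be the set of copies of $g$ and let $O$ be the set of unattached elements. Say that $t\in D$ is \emph{linked} to $v\notin S\cup D$ if $\{t,g\}$ is not a series or parallel pair of $M[S+t+v]$. An element of $O$ is linked to its neighbours. These definitions agree when $v\in O$.

There is a path of links from $D$, through $O$, to an element outside $S\cup D\cup O$. For otherwise $g$, together with $D$ and the elements of $O$ reachable from $D$, would form one side of a $2$-separation of $M$. Take a shortest such path $t_1,\dots,t_r$. If $r\ge4$, pivot on $t_2t_3$. This changes no entry in a line of $S$, and it links $t_1$ to $t_4$. So we may assume that $r\le3$, and then the path is an ear. This proves \ref{exists}.

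Starting from $S_0=V$, add ears for as long as \ref{exists} applies, to get $S_0\subset\cdots\subset S_r$, and fix the final basis. If $\rho_{M[S_r]}(Z)>k$, then $S_r=E$, and we put $P=\emptyset$. Otherwise let $P_0$ be the closure of $Z$ in $M[S_r]$. No element outside $S_r$ is far, so the line of each such element, restricted to $S_r-P_0$, is a combination of lines of $P_0$. Thus $P=P_0\cup(E-S_r)$ is small and $\lambda(P)=k$. In either case, by Lemma~\ref{sides}(iii), representations that agree on $M[S_r]$ have the same $(E-P)$-side.

The elements attached to $V$ fall into boundedly many classes, where two rows, or two columns, are in the same class if their lines on $V$ are proportional. These classes depend only on $M$. Choose one element $z$ from each class, and let $\cR'$ be a largest sublist that agrees on $M[V+z]$ for every chosen $z$. Then $\cR'$ agrees on $M[V+z]$ for all $z$. Assume that (ii) fails for $\cR'$. We show by induction on $i$ that $\cR'$ agrees on $M[S_i+z]$ for all $z$, which gives (i).

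Suppose that this holds for $S=S_i$, and let $T$ be the next ear. Scale the matrices so that they are equal on $S$ and so that each attached element has the same line on $S$ in all of them. We use two rules. First, agreement on a connected displayed minor extends to an unattached element or to a copy. Second, as (ii) fails, agreement on a $3$-connected $M[S']$ follows if the matrices differ on $S'$ in at most one entry, both ends of which are outside $V$ and one end of which is far in $S'$. These rules give the following.

\begin{sublemma}\label{entry}
Let $u$ and $v$ be a row and a column, in some order, that are attached to $S$ and are not copies of a common element. If $u$ is far in $S+u$, then $\cR'$ agrees on $M[S+u+v]$.
\end{sublemma}

Indeed, either $M[S+u+v]$ is $3$-connected, or one of $u$ and $v$ is in a series or parallel pair of it with an element of $S$.

Now $\cR'$ agrees on $M[S\cup T]$. This holds by induction in (a) and by \ref{entry} in (b). In (c) it holds by the second rule, since after scaling $o$ only the entry between $t$ and $o$ can differ.

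Let $z\notin S\cup T$. Only the entries between $z$ and $T$ can differ on $S\cup T+z$. If at most one of them does, then \ref{ear} and the two rules give agreement. There are two such entries only in (c), where they are the entries at $t$ and $t'$, and it is enough to fix one of them. If $z$ is not attached to $S$, scale $z$. If $z$ is attached and is not a copy of $g$, apply \ref{entry} to $t$ and $z$. If $z$ is a copy of $g$, then it is far, and we apply \ref{entry} to $z$ and $t'$. This completes the induction.
\end{proof}

\begin{lemma}\label{spread}
Let $V_0\subset\cdots\subset V_m\subseteq E$ give displayed $3$-connected minors of $M$, and let $x_i$ be a row and $y_i$ a column in $V_i-V_{i-1}$. Let $A_1,\dots,A_m$ be representations of $M$ such that, for $i<j$, the matrices $A_i[V_i]$ and $A_j[V_i]$ can be scaled to differ in exactly the entry $(x_i,y_i)$. Let $\lambda(X)\le K$. If the $A_i$ with $i\in I$ have the same $(E-X)$-side, and $\{x_i,y_i\}\not\subseteq X$ for each $i\in I$, then $|I|$ is bounded in terms of $K$.
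\end{lemma}

\begin{proof}
Let $Q=E-X$. Choose $Y_0\subseteq\cdots\subseteq Y_m$, with $Y_i\subseteq X\cap V_i$, so that the lines of $Y_i$, restricted to $Q\cap V_i$, form bases for the rows and for the columns of $X\cap V_i$ restricted to $Q\cap V_i$. This condition depends only on $M$, and $|Y_m|\le K$. By Lemma~\ref{sides} we may assume, at the cost of a bounded factor, that the $A_i$ with $i\in I$ agree on $M[Q\cup Y_m]$. All but at most $K+1$ indices $i\in I$ have $Y_i=Y_{i-1}$ and are less than some $j\in I$. Consider such $i$ and $j$.

Suppose that $x_i\in Q$ and $y_i\in X$. On the rows in $Q\cap V_i$, the column $y_i$ is a combination of the columns in $Y_{i-1}$, with coefficients determined by the rows in $Q\cap V_{i-1}$. So the entry $(x_i,y_i)$ is determined by the other entries, a contradiction. The case $x_i\in X$, $y_i\in Q$ is dual. Hence $x_i,y_i\in Q$.

Let $\Gamma_i$ be the fundamental graph on $(Q\cap V_i)\cup Y_i$. The matrices $A_i$ and $A_j$ are equivalent on $\Gamma_i$ but differ in one entry, so $x_iy_i$ is a bridge of $\Gamma_i$. This edge lies on a cycle of the fundamental graph on $V_i$, as $M[V_i]$ is $3$-connected. Also, each element of $Q\cap V_i$ with a neighbour in $X\cap V_i$ has a neighbour in $Y_i$. So both sides of the bridge meet $Y_i$. Thus two components of $\Gamma_{i-1}$ that meet $Y_{i-1}$ are joined in $\Gamma_i$. This can happen at most $K$ times.
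\end{proof}

\begin{proof}[Proof of Theorem~\ref{tangle}]
We prove, by downward induction on $j$, that the conclusion holds with some constants $\theta_j,K_j,h_j$ whenever $M$ has a set $Z$, a union of at most $j$ comparable pairs, with $\rho(Z)\ge j$. For $j=d_0$ this is vacuous by Theorem~\ref{pairs}, and for $j=0$ it is the theorem.

Assume the statement for $j+1$. Choose $m$ large in terms of $K_{j+1}$ and $h_{j+1}$, and let $K_j=\max\{m,j\}$. By Theorem~\ref{grid}, if $\theta_j$ is large, then $\cT$ contains the tangle of a grid $G$ of bounded size, where this tangle has order greater than $\max\{\theta_{j+1},2m,j+1\}$. We use the tangle of $G$ in all the minors below.

By Lemma~\ref{bounded}, $M$ has a $3$-connected minor $N_0$ of bounded size that contains $Z$, has $G$ as a minor, and has $\rho_{N_0}(Z)\ge j$. Let $\cR_0$ be a largest sublist of $\cR$ that agrees on $N_0$, and let $Z_0=\emptyset$. For $i=1,\dots,m$, apply Lemma~\ref{step} to $N_{i-1}$, $Z_{i-1}$ and $\cR_{i-1}$, with $k=i-1$. In each application below the list shrinks by a bounded factor, so outcome (i) finishes the proof.

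In outcome (ii) we obtain $\cR'$, $S_i$, $x_i$ and $y_i$. Let $\cR_i$ be a largest sublist of $\cR'$ that agrees on $M[S_i]$, and let $A_i\in\cR'-\cR_i$. Put $Z_i=Z_{i-1}+x_i+y_i$. Apply Lemma~\ref{bounded} in $M[S_i]$ to the displayed minor on $E(N_{i-1})+x_i+y_i$, using $A_1,\dots,A_i$ and the representation common to $\cR_i$. This gives a $3$-connected minor $N_i$, of bounded size, on which $\cR_i$ agrees and in which $\rho(Z_i)\ge i$.

Finally, apply Lemma~\ref{step} to $N_m$, $Z$ and $\cR_m$, with $k=j$, and suppose that outcome (ii) holds, giving $S$, $x$ and $y$. Then $\{x,y\}$ is a comparable pair of $M[S]$, and so is each of the pairs that make up $Z$. So the statement for $j+1$ applies to $M[S]$.

Choose a basis of $M[S]$ that displays every $N_i$, with $x_i$ a row and $y_i$ a column. For $i<l$ we have $A_l\in\cR_i$. Thus, up to scaling, the representations that $A_i$ and $A_l$ induce on $M[S_i]$ differ only by adding a nonzero multiple of $x_i$ to $y_i$. The same is therefore true on $N_i$. Hence Lemma~\ref{spread} applies with $V_i=E(N_i)$.

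Since $\rho_{M[S]}(Z_m)\ge m$, at least $m/2$ indices $i$ have $\rho_{M[S]}(Z_i)>\rho_{M[S]}(Z_{i-1})$. Apply the statement for $j+1$ to the corresponding $A_i$. We get a small set $P$ of $M[S]$, with $\lambda(P)\le K_{j+1}$, such that at least $m/(2h_{j+1})$ of them have the same $(S-P)$-side. By the submodularity of $\rho$, at most $K_{j+1}$ of these indices have $\{x_i,y_i\}\subseteq P$. Lemma~\ref{spread} bounds the number of the others in terms of $K_{j+1}$. This contradicts the choice of $m$.
\end{proof}

\section{Bounding inequivalent representations}

The next theorem is Theorem~\ref{nested} when $N=M$. Its proof builds a tangle from a set that cannot be split, a device that goes back to Robertson and Seymour \cite{rs}.

\begin{theorem}\label{relative}
There is an integer $k$ such that for each $t$ there is an $s$ with the following property. Let $M$ be $3$-connected, and let $N$ be a minor of $M$ with ground set $V$. If the representations of $M$ induce more than $s$ inequivalent representations of $N$, then there are sets $V_1\subsetneq\cdots\subsetneq V_t\subseteq V$ with $\kappa_M(V_i,V-V_i)\le k$ for each $i$.
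\end{theorem}

\begin{proof}
Take $\theta\ge2$ from Theorem~\ref{tangle} and let $k=6\theta$. Let $\nu(X)$ be the number of distinct $(X\cap V)$-sides of the induced representations of $N$.

\begin{sublemma}\label{descend}
There is a constant $c$ such that each nonempty set $X$ with $\lambda(X)\le k$ has a proper subset $X'$ with $\lambda(X')\le k$ and $\nu(X)\le c\,\nu(X')^2$.
\end{sublemma}

This is trivial if $|X|=1$. It follows from Lemma~\ref{sides}(ii) if $X$ has a partition into two proper subsets with $\lambda\le k$. So assume that there is no such partition, in which case $\lambda(X)=k$. Let
\[
\cT=\{Y:\lambda(Y)<\theta\text{ and }\lambda(X\cap Y)<2\theta\}.
\]
If $\lambda(Y)<\theta$, then one of $X\cap Y$ and $X-Y$ has $\lambda\ge k$. If it is $X\cap Y$, then $\lambda(X\cup Y)\le\lambda(Y)$ by submodularity, and so $\lambda(X-Y)\le2\lambda(Y)$. Hence $\cT$ contains $Y$ or $E-Y$. Since $\lambda(X)=6\theta$, no three members cover $E$, and no member is the complement of an element. Thus $\cT$ is a tangle.

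Apply Theorem~\ref{tangle} to $\nu(X)$ representations of $M$ that induce distinct $(X\cap V)$-sides. We get $P\in\cT$ such that at least $\nu(X)/h$ of them have the same $(E-P)$-side. By Lemma~\ref{sides}, these induce boundedly many $((X-P)\cap V)$-sides, and so $\nu(X)\le c\,\nu(X\cap P)$. As $\lambda(X\cap P)<2\theta$, we may take $X'=X\cap P$. This proves \ref{descend}.

Iterating \ref{descend} gives a chain of sets from $E$ down to $\emptyset$, all with $\lambda\le k$. The value of $\nu$ changes along the chain only when the intersection with $V$ changes, and $\nu(\emptyset)=1$. So either there are $t$ distinct intersections, or $\nu(E)$ is bounded in terms of $t$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{vertical}]
Take $k$ from Theorem~\ref{nested}, and let $M$ be representable and vertically $(k+2)$-connected. We may assume that $M$ is simple, and hence $3$-connected. If $\lambda(X)\le k$, then $X$ or $E-X$ has rank at most $k$, and so has at most $q^k$ elements. Thus nested sequences of order $k$ have bounded length, and Theorem~\ref{nested} applies.
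\end{proof}

\section{A polynomial certificate for all finite fields}

We use the following theorem of Ben-David and Geelen \cite{bdg}.

\begin{theorem}\label{bdg}
For each $k$ there is a $t$ such that no excluded minor for $\F$-representability has a nested sequence of order $k$ and length $t$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{main}]
A certificate for a minor $M/C\del D$ gives one for $M$: add $C$ to each set, and include $C$ itself. So we may assume that $M$ is an excluded minor, and hence is $3$-connected. Take $k$ from Theorem~\ref{relative}, then $t$ from Theorem~\ref{bdg}, and then $s$ from Theorem~\ref{relative}. A subspace $W$ of $\F^E$ \emph{passes the test} $X$ if $\dim W|X=r_M(X)$. It suffices to find polynomially many tests that are passed by at most $s$ inequivalent subspaces. None of these subspaces represents $M$, so $s$ further tests then complete the certificate.

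We describe a procedure that derives a contradiction from $s+1$ pairwise inequivalent subspaces. It has a bounded number of rounds. In each round the subspaces determine a choice from a list of polynomial size, and the round is valid provided that they pass polynomially many tests. Both the list and the tests depend only on $M$ and the choices made. The collection of all tests, over all sequences of choices, therefore has polynomial size and is as required.

\emph{Separating the subspaces.} Start with any basis $B$ and any set $V$ of four elements. There is one round for each pair of the subspaces. In each round we test $E$, $B$ and all sets obtained from $B$ by one exchange. The subspaces then have standard matrices whose support is the fundamental graph of $(M,B)$.

Call a cycle of this graph \emph{good} if it is induced and no element of $V$ has three neighbours on it outside $V$. A chord splits a cycle into two shorter cycles. An element of $V$ with three such neighbours splits an induced cycle into three cycles, each with fewer vertices outside $V$. So every cycle is an integer sum of good cycles. Hence we can fix a list of $O(n^2)$ good cycles that generates all cycles modulo $q-1$. The current pair of subspaces gives different gains to some cycle on this list, and we choose such a cycle.

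While the cycle has length greater than four and has two consecutive vertices that are neither in $V$ nor adjacent to $V$, pivot on the edge between them and drop them from the cycle. Do this according to a fixed rule. Each pivot changes no entry in a line of $V$, and leaves an induced cycle with the same gain up to sign. At the end the cycle has at most $6|V|$ vertices, and we add them to $V$. After all these rounds, $|V|$ is bounded and the subspaces induce pairwise inequivalent subspaces on $N=M[V]$.

\emph{Linking.} Now carry out the proof of Lemma~\ref{bounded} for $N$ and our subspaces. Each application of Lemma~\ref{short} is one round. In such a round, the minor $M_0$, the sets $Y_i$ and the linking directions can be chosen in terms of $M$ and the earlier choices alone. The subspaces determine only the bounded set of kept elements, for which there are polynomially many possibilities. The proof of \ref{same} needs only that two quotients have dimension $k$ for each $i$, with $k$ as in that proof, and $O(n)$ tests ensure this. For each bounded minor $M/C\del D$ that arises, we also test $C\cup Y$ for every subset $Y$ of its ground set. The subspaces then induce representations of these minors, and the rest of the proof of Lemma~\ref{bounded} applies unchanged.

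We obtain a $3$-connected minor $M'$ whose representations induce $s+1$ inequivalent representations of $N$, and in which every partition of $V$ has the same value of $\kappa$ as in $M$. By Theorem~\ref{relative} there are sets $V_1\subsetneq\cdots\subsetneq V_t\subseteq V$ with $\kappa_M(V_i,V-V_i)\le k$. Let $X_i$ be a minimal set with $X_i\cap V=V_i$ and $\lambda_M(X_i)=\kappa_M(V_i,V-V_i)$. Submodularity gives $\lambda(X_i\cap X_{i+1})\le\lambda(X_i)$, so $X_i\subsetneq X_{i+1}$. This contradicts Theorem~\ref{bdg}.
\end{proof}

\section{A shorter certificate for prime fields}

Now let $q=p$ be prime. The following is established by Geelen and Whittle in \cite[Sections 3--5]{gw1}, using \cite{bdg,gw2}.

\begin{theorem}\label{chain}
There are constants $s$ and $l$ such that each $n$-element excluded minor $M$ for $GF(p)$-representability has a chain of minors $M_0,\dots,M_n=M$, with $M_0$ empty, that has the following properties.
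\begin{itemize}
\item[(i)] Each $M_i$ has at most $s$ inequivalent representations, and $M_{i-1}$ is obtained from $M_i$ by deleting a non-coloop $e_i$ or contracting a non-loop $e_i$.
\item[(ii)] Suppose that $e_i$ is deleted and that $R$ represents $M_{i-1}$. Let $K$ be the intersection of the spans, in $R$, of the subsets of $E(M_{i-1})$ that span $e_i$ in $M_i$. Then either $\dim K\le l$, or $K$ lies in the span of a set that does not span $e_i$. The dual statement holds if $e_i$ is contracted.
\end{itemize}
\end{theorem}

Their certificate exhibits, for each $i$ and $R$, sets that span $e_i$ and whose spans intersect in $K$. Each set costs two evaluations. By (ii), $O(1)$ further evaluations exclude the vectors of $K$ that do not extend $R$ to a representation of $M_i$. The sets are added one at a time, each lowering the dimension of the intersection. So if $a$ sets reduce that dimension to at most $b$, the whole step costs $O(1+a+b)$. We save evaluations by choosing the first sets well.

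\begin{proof}[Proof of Theorem~\ref{prime}]
We may assume that $M$ is an excluded minor. The contracted elements of the chain form a basis that displays every $M_i$. Let $A$ be a corresponding standard matrix for $M_{n-1}$. The last step costs $O(n)$. By duality it suffices to bound the total cost of the steps in which $e=e_i$ is a column of $A$.

Let $B_i$ be the set of rows of $M_i$, and let $D_e\subseteq B_i$ be the set of those rows in which $e$ is nonzero. Initially all rows of $D_e$ are \emph{uncovered}. Repeatedly choose an earlier column $f$ that is nonzero in as many uncovered rows as possible, and cover those rows. Stop when no earlier column covers more than one further row.

Split the rows covered by $f$ into at most $p-1$ classes, according to the ratio of the entries of $e$ and $f$. For each class $I$, the set $(B_i-I)+f$ spans $e$. In any representation $R$ of $M_{i-1}$, in standard form, the vectors in the span of this set are proportional on $I$ to the column $f$. The set $D_e$ also spans $e$. These sets reduce the dimension to at most the number of classes plus the number of rows left uncovered. So the step costs $O(1+a_e+b_e)$, where $a_e$ is the number of chosen columns and $b_e$ is the number of rows left uncovered.

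For $\tau\ge1$, let $U_e(\tau)$ be the set of uncovered rows at the first moment when no earlier column is nonzero in more than $\tau$ of them. A column $f$ is nonzero throughout $U_f(\tau)$, so $|U_e(\tau)\cap U_f(\tau)|\le\tau$ for distinct $e$ and $f$. We now count as in the K\H{o}v\'ari--S\'os--Tur\'an theorem. If the row $r$ lies in $d_r$ of these sets, then $\sum_r\binom{d_r}{2}\le\tau\binom n2$. By the Cauchy--Schwarz inequality,
\[
\sum_e|U_e(\tau)|=\sum_rd_r=O(n^{3/2}\tau^{1/2}).
\]
Taking $\tau=1$ gives $\sum_eb_e=O(n^{3/2})$. At most $|U_e(2\tau)|/\tau$ of the columns chosen for $e$ cover more than $\tau$ but at most $2\tau$ rows. Summing over $\tau=1,2,4,\dots$ gives
\[
\sum_ea_e=O\Big(n^{3/2}\sum_\tau\tau^{-1/2}\Big)=O(n^{3/2}).
\]
Each step is carried out for at most $s$ representations, so the certificate has size $O(n^{3/2})$.
\end{proof}

\end{document}
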